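\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lsp}{span}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\title{The gapless adiabatic theorem without complementarity,\\
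and for general Lindbladians in trace norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gapless adiabatic theorem of Avron, Fraas, Graf and Grech assumes that the kernel of the generator and the closure of its range are complementary. For Lindbladians on the trace class this typically fails. We show that the assumption can be dropped in every L-embedded Banach space, and hence in $L^1$, in the trace class and in the predual of any von Neumann algebra. No smooth projection is needed, and no regularity of the generator beyond well-posedness. As a result, the adiabatic theorem holds in trace norm for every well-posed family of Lindbladians whose set of stationary states is absolutely continuous in the Hausdorff metric. The limit is a rigid motion determined by these sets alone. We also find exactly which initial states decouple. Counterexamples show that complementarity cannot be dropped in $c_0$, nor after an arbitrarily small renorming of $L^1$.
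\end{abstract}

\section{Introduction}

This paper is about the limit $\varepsilon\to0$ of the equation
\begin{equation}\label{adeq}
\varepsilon\dot x(s)=L(s)x(s),\qquad(0\le s\le1).
\end{equation}
Each $L(s)$ generates a contraction semigroup on a Banach space $\B$, and no gap is assumed between $0$ and the rest of its spectrum. One expects a solution which starts in $\ker L(0)$ to stay close to $\ker L(s)$, and to move there by parallel transport.

For Hamiltonians this is due to Bornemann \cite{Bo} and to Avron and Elgart \cite{AE}; see also \cite{Te}. Avron, Fraas, Graf and Grech (\cite{AFGG}, Thm.~11) and, independently, Schmid \cite{S1} extended it to Banach spaces. In \cite{AFGG} it is assumed that
\begin{equation}\label{compl}
\B=\ker L(s)\oplus\overline{\ran L(s)},
\end{equation}
and that both $L(s)$ and the projection defined by (\ref{compl}) are $C^1$. Schmid \cite{S2,S3} later admitted Sobolev regularity, time-dependent domains and non-semisimple eigenvalues. These theorems still require a splitting like (\ref{compl}) or, in their quantitative versions, a resolvent estimate in its place.

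For open systems (\ref{compl}) is a serious restriction. On the trace class $\J_1(\Hs)$ it says that the time averages of every state converge in trace norm. This is so if there is a faithful stationary state \cite{KN,FV}, as in the isothermal theorems of \cite{ASF,JP}. It is false as soon as one state escapes to infinity. For this reason the trace norm theorem was left aside in \cite{AFGG}, Subsec.~3.6, where dephasing Lindbladians are treated in $\J_2(\Hs)$ instead. Schmid \cite{S2} treats, in $\J_p(\Hs)$ with $1<p<\infty$, those Lindbladians whose jump operators satisfy $\sum\Gamma_\alpha\Gamma_\alpha^*=\sum\Gamma_\alpha^*\Gamma_\alpha$. That condition excludes, for instance, spontaneous emission.

We show that in all the usual state spaces (\ref{compl}) is superfluous. It is visible in \cite{AFGG,S1} that only the velocity $\dot x(s)$ of a moving stationary vector has to be split. Our main observation is that \emph{this velocity always splits}, provided $\B$ is L-embedded. The reason is geometric. The function $\|x(s)\|$ is differentiable almost everywhere, so the norm has no corner at $x(s)$ in the direction $\dot x(s)$. Averaging that direction by contractions which fix $x(s)$ cannot create a corner. In an L-embedded space, however, any part of the average that escapes to infinity would create one.

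This leads to the adiabatic theorem without complementarity, Theorem~\ref{main}. For Lindbladians it takes a form in which neither spectra nor projections occur (Theorem~\ref{lind}): if the set of stationary states moves absolutely continuously, then its points are followed in trace norm. We also obtain a gapless counterpart of the decoupling theorem of \cite{AFGG}, under a necessary and sufficient condition on the initial state (Theorem~\ref{dec}). Like their predecessors, these results come without a rate, and none is possible in general \cite{AE}.

Several tools are borrowed. Bader, Gelander and Monod \cite{BGM} use L-embeddedness to force Chebyshev centers from the bidual into the space, and our use of it is in the same spirit. The corrector in Proposition~\ref{par} is the perturbed test function of Kurtz \cite{Ku}. The one-sided condition (\ref{retr}) is modeled on Moreau's sweeping process \cite{Mo}. In finite dimensions, it is known that the velocity of a stationary state has no component in the decaying block, and that this block does not affect the holonomy \cite{OC,ABFJ}. Theorem~\ref{states} extends this to all von Neumann algebras.

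Sect.~\ref{sec:res} contains the Banach space results and the counterexamples which delimit them. Sect.~\ref{sec:appl} deals with quantum and classical Markov evolutions. The proofs are in Sect.~\ref{sec:proofs}.

\section{General results}\label{sec:res}

The Banach space $\B$ may be real or complex. We assume throughout:

\begin{hyp}\label{h1}
Every $L(s)$ generates a strongly continuous contraction semigroup on $\B$.
\end{hyp}

\subsection{Preliminaries}

{\it Solutions.\/} A curve $z:[a,b]\to\B$ is of class $W^{1,1}$ if it is an indefinite Bochner integral. It is then differentiable almost everywhere (a.e.). We call it a \emph{test curve} if moreover $z(s)\in D(L(s))$ a.e.\ and $Lz:s\mapsto L(s)z(s)$ is Bochner integrable. A \emph{solution} of (\ref{adeq}) is a uniform limit of test curves $z_n$ with $\int\|\varepsilon\dot z_n-Lz_n\|\to0$. This includes classical solutions and their uniform limits, in particular the solutions considered in \cite{AFGG}.

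\begin{lem}\label{comp}
If $x_\varepsilon$ is a solution and $z$ a test curve on $[a,b]$, then
\begin{equation}\label{eq:comp}
\|x_\varepsilon(s)-z(s)\|\le\|x_\varepsilon(a)-z(a)\|+\int_a^s\|\dot z-\varepsilon^{-1}Lz\|\,dr .
\end{equation}
In particular, solutions are unique and depend contractively on their initial data.
\end{lem}

All we ask of the dependence of $L$ on $s$ is that there be enough test curves.

\begin{hyp}\label{h2}
For a.e.\ $s$ there is a core $D_s$ of $L(s)$ with the following property. Every $y\in D_s$ is the initial value of a test curve $z$ on some interval $[s,s+h_0]$ such that
\[
\lim_{h\downarrow0}\frac1h\int_s^{s+h}\|L(r)z(r)-L(s)y\|\,dr=0 .
\]
\end{hyp}

\begin{rem}\label{rem:h2}\rm
The hypothesis holds if the $L(s)$ are strongly continuous on a common core: take $z\equiv y$. It also follows from well-posedness alone, even with time-dependent domains. Indeed, suppose that for one value of $\varepsilon$ Eq.~(\ref{adeq}) has a $C^1$ solution for every initial time $s$ and every initial value in a core of $L(s)$. Then that solution serves as $z$.
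\end{rem}

\noindent
{\it Parallel transport.\/} For the generator $L$ of a contraction semigroup we set
\[
A_\gamma=\gamma(\gamma-L)^{-1}=\gamma\int_0^\infty\e^{-\gamma t}\e^{tL}dt,\qquad
\E(L)=\ker L+\overline{\ran L}.
\]
The contractions $A_\gamma$, ($\gamma>0$) fix $\ker L$. As $\gamma\downarrow0$ they tend strongly to zero on $\overline{\ran L}$, because $A_\gamma Ly=\gamma(A_\gamma y-y)$. Hence the sum is direct, and the projection
\[
P:\E(L)\to\ker L,\qquad Pv=\lim_{\gamma\downarrow0}A_\gamma v,
\]
is a contraction. For $L=L(s)$ we write $P(s)$. Since $P(s)$ is in general neither defined on all of $\B$ nor continuous in $s$, parallel transport cannot be generated by $[\dot P,P]$. We define it through its trajectories.

\begin{definition}
A $W^{1,1}$ curve $x$ is \emph{stationary} if $x(s)\in\ker L(s)$ a.e. It is \emph{parallel} if in addition $\dot x(s)\in\overline{\ran L(s)}$ a.e.
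\end{definition}

\begin{prop}\label{par}
A parallel curve has constant norm, and is thus determined by its value at any one time. Under Hypothesis~\ref{h2}, if $x$ is parallel on $[0,1]$ and $x_\varepsilon$ are solutions with $x_\varepsilon(0)=x(0)$, then $x_\varepsilon\to x$ uniformly as $\varepsilon\to0$.
\end{prop}

The problem is therefore the existence of parallel curves.

\subsection{Complementarity along stationary curves}

The space $\B$ is \emph{L-embedded} if there is a linear projection $\Pi$ of $\B^{**}$ onto $\B$ with
\begin{equation}\label{Lemb}
\|w\|=\|\Pi w\|+\|w-\Pi w\|,\qquad(w\in\B^{**}).
\end{equation}
Reflexive spaces are trivial examples. Preduals of von Neumann algebras are L-embedded, with $\Pi w$ the normal part of $w$ (\cite{Ta}, Thm.~III.2.14; \cite{HWW}, Sect.~IV.1). This covers $L^1$ spaces, $\J_1(\Hs)$ and duals of $C^*$-algebras.

We say that $v\in\B$ is a \emph{smooth direction at} $x\in\B$ if the function $\mathbb R\ni t\mapsto\|x+tv\|$ is differentiable at $t=0$.

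\begin{thm}[Automatic complementarity]\label{auto}
Let $\B$ be L-embedded.
\begin{enumerate}
\item If $L$ generates a contraction semigroup, then every smooth direction at a point of $\ker L$ belongs to $\E(L)$.
\item Every stationary curve satisfies $\dot x(s)\in\ker L(s)\oplus\overline{\ran L(s)}$ for a.e.\ $s$.
\end{enumerate}
\end{thm}

No positivity is assumed here. For later use we also extend $P$ to all of $\B$. Fix an ultrafilter $\mathcal U$ on $(0,\infty)$ converging to $0$.

\begin{lem}\label{Pbar}
Let $\B$ be L-embedded and set $\bar Pv=\Pi\lim_{\mathcal U}A_\gamma v$, with the weak-$*$ limit taken in $\B^{**}$. Then $\bar P$ is a contractive projection of $\B$ onto $\ker L$ which extends $P$.
\end{lem}

\subsection{An adiabatic theorem without gap or complementarity}

The remaining hypothesis concerns the kernels only. It says that stationary vectors can be continued at integrable speed.

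\begin{hyp}\label{h3}
There is $0\le m\in L^1(0,1)$ such that, for a.e.\ $s$, every $y\in\ker L(s)$ is the initial value of a stationary curve $z$ on $[s,1]$ with $\|\dot z(r)\|\le m(r)\|y\|$ a.e.
\end{hyp}

We call $x_0\in\B$ \emph{admissible} if it is the initial value of some stationary curve on $[0,1]$.

\begin{thm}[Adiabatic theorem]\label{main}
Let $\B$ be L-embedded and assume Hypotheses~\ref{h1}--\ref{h3}. Then every admissible $x_0$ is the initial value of exactly one parallel curve $T(s,0)x_0$. The maps $T(s,0)$ are linear isometries, and solutions of (\ref{adeq}) with $x_\varepsilon(0)=x_0$ satisfy
\[
\sup_{0\le s\le1}\|x_\varepsilon(s)-T(s,0)x_0\|\to0,\qquad(\varepsilon\to0).
\]
The same is true in an arbitrary Banach space if (\ref{compl}) holds for a.e.\ $s$.
\end{thm}

Here are two ways to verify Hypothesis~\ref{h3}. Recall that $\B$ has the Radon--Nikodym property iff every absolutely continuous curve in $\B$ is of class $W^{1,1}$. Reflexive spaces and separable duals have it \cite{DU}. Examples are $\ell^1$ and, for separable $\Hs$, $\J_1(\Hs)$.

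\begin{prop}\label{suff}
Let $K(s)$, $(0\le s\le1)$ be closed subspaces with $K(s)=\ker L(s)$ for a.e.\ $s$. In each of the following cases Hypothesis~\ref{h3} holds and all of $K(0)$ is admissible.
\begin{enumerate}
\item $K(s)=\ran R(s)$ for some $C^1$-family of bounded projections $R(s)$.
\item $\B$ is L-embedded and has the Radon--Nikodym property, and for some $0\le m_0\in L^1(0,1)$
\begin{equation}\label{retr}
\dist(y,K(s))\le\|y\|\int_{s'}^sm_0,\qquad(s'\le s,\ y\in K(s')).
\end{equation}
\end{enumerate}
\end{prop}

\begin{rem}\rm
By case 1 and Remark~\ref{rem:h2}, the last sentence of Theorem~\ref{main} contains Theorem~11 of \cite{AFGG}. Note that $\ker R(s)$ need not be related to $L(s)$ in any way. In case 2 the kernel is even allowed to grow by jumps.
\end{rem}

\subsection{Counterexamples}

In the following examples the generators are bounded and strongly continuous in $s$. Thus Hypothesis~\ref{h2} holds and the solutions are given by the Dyson series. The first example shows that (\ref{compl}) cannot simply be deleted from the theorem of \cite{AFGG}.

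\begin{exa}\rm
On $\B=c_0$ let $L(s)=\Phi(s)-1$ with the contractions
\[
\Phi(s)(x_1,x_2,x_3,\dots)=\bigl(x_1,\,x_2,\,\tfrac12(x_2-sx_1),\,x_3,\,x_4,\dots\bigr).
\]
The kernel is the range of the rank 1 contractive projection $R(s)x=x_1(1,s,0,\dots)$, and $R(s)L(s)=0$. Both $L$ and $R$ are affine in $s$. However, $x_1$ and $x_2$ are conserved. The solution starting at $(1,0,0,\dots)$ therefore ends at distance at least $1/2$ from $\ker L(1)$.
\end{exa}

One might now hope that $c_0$ is the only obstruction. In fact no isomorphic property of $L^1$ can replace (\ref{Lemb}). We write $\chi_s$ for the indicator function of $[s,s+1]$.

\begin{exa}\rm
Let $Y=\ell^1(\mathbb N_0;L^1(0,2))$ and $\B=\mathbb R\oplus_1Y$, which is an $L^1$ space. Define contractions on $Y$ by
\[
(\Phi(s)f)_0=0,\qquad(\Phi(s)f)_{k+1}=\chi_s\int_0^{s+1}f_k .
\]
Let $0<\delta\le1$, $b=(\chi_0,0,0,\dots)\in Y$ and $L(s)=\Psi(s)-1$, where
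\[
\Psi(s)(a,f)=\bigl(a,\ \delta asb+\Phi(s)(f-\delta asb)\bigr).
\]
Since $\Phi(s)$ has no fixed vector but $0$, the kernel is spanned by $(1,\delta sb)$, and Hypothesis~\ref{h3} holds.

We claim that all products $\Psi(s_n)\cdots\Psi(s_1)$, in any order of the times, have norm at most $1+4\delta$. They are contractions on $Y$. They map $(1,0)$ to $(1,\delta(s_nb+h_n))$, where $s_0=0$, $h_0=0$ and $h_n=\Phi(s_n)(h_{n-1}+(s_{n-1}-s_n)b)$. The entries of $h_{n-1}$ are multiples of $\chi_{s_{n-1}}$, so that
\[
\|h_n\|\le\bigl(1-(s_{n-1}-s_n)_+\bigr)\|h_{n-1}\|+|s_n-s_{n-1}| .
\]
By induction $\|h_n\|\le2+s_n$, which proves the claim. Let $\|x\|'$ be the supremum of $\|\Psi(s_n)\cdots\Psi(s_1)x\|$ over all products, the empty one included. Then $\|x\|\le\|x\|'\le(1+4\delta)\|x\|$, and Hypothesis~\ref{h1} holds for $\|\cdot\|'$.

The solution starting at $(1,0)$ is $(1,f(s))$ with $\varepsilon\dot f=(\Phi(s)-1)(f-\delta sb)$. The entries of $f(s)$ are supported in $[0,s+1]$, and on such sequences $\Phi(s)$ preserves $\sum_k\int f_k$. Hence $\sum_k\int f_k(s)=0$. The final distance from $\ker L(1)$ is thus at least $\min_c(|1-c|+\delta|c|)=\delta$ for every $\varepsilon$.

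Read in the original norm, the example shows that contractivity cannot be relaxed to a bound $1+4\delta$ on all products of the semigroups.
\end{exa}

The next two examples concern Hypothesis~\ref{h3}. The first shows that the Radon--Nikodym property is needed in Proposition~\ref{suff}. The second shows that the speed bound cannot be traded for a dense set of smooth continuations.

\begin{exa}\label{exLip}\rm
On $L^1(\mathbb R)$ let $L(s)f=\chi_s\int\chi_sf+((1-\chi_s)f)(\cdot+1)-f$. A particle in $[s,s+1]$ is redistributed uniformly there, and a particle outside jumps one unit to the left. The kernel is spanned by $\chi_s$, which is Lipschitz in $s$, so (\ref{retr}) holds. The solution starting at $\chi_0$ is a probability density which vanishes to the right of $s+1$ and equals a constant $c(s)\ge0$ on $[s,1]$. With $M(s)$ its mass in $[s,s+1]$,
\[
\dot M=-c,\qquad\varepsilon\dot c=M-c,\qquad M(0)=c(0)=1 .
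\]
It follows that $c\ge M$ and $M(1)\le1/\e$. The final distance from $\ker L(1)$ is at least $1-1/\e$.
\end{exa}

\begin{exa}\rm
On $\J_1(L^2(\mathbb R))$ let $L(s)=-\im[H(s),\cdot\,]$, where $H(s)$ is multiplication by $g(s-\xi)$, with $g(u)=\e^{-1/u}$ for $u>0$ and $g(u)=0$ otherwise. The kernel is $\J_1(L^2(s,\infty))$. A dense subset of it can be continued along smooth stationary curves, by translation. But the distribution of the position $\xi$ is conserved, so a state localized in $(0,1)$ does not follow the kernel.
\end{exa}

\section{Applications}\label{sec:appl}

\subsection{States}

Let $\M$ be a von Neumann algebra and $\B$ the real Banach space of its hermitian normal functionals. It is L-embedded, since the normal part of a hermitian functional is hermitian. By a state we mean a normal one. A \emph{Markov generator} $\Li$ is the generator of a strongly continuous semigroup on $\B$ which maps states to states. It may be unbounded, and complete positivity is not required.

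Every $x\in\B$ has a unique Jordan decomposition $x=x_+-x_-$ with $x_\pm\ge0$ and $\|x\|=\|x_+\|+\|x_-\|$. Hence the semigroup is contractive, and $x\in\ker\Li$ implies $x_\pm\in\ker\Li$. In particular $\ker\Li$ is spanned by the stationary states.

The definition of a parallel curve involves the range of the generator. For states this dependence is only apparent.

\begin{thm}[Intrinsic transport]\label{states}
Let $\Li(s)$ be Markov generators and $\rho(s)$ a stationary curve of states. The curve is parallel iff, for a.e.\ $s$,
\begin{equation}\label{orth}
\|y+\dot\rho(s)\|\ge\|y\|,\qquad(y\in\ker\Li(s)).
\end{equation}
This is the case if $\rho(s)$ is the only stationary state for a.e.\ $s$. Under Hypothesis~\ref{h2} and (\ref{orth}), solutions starting at $\rho(0)$ converge to $\rho(s)$ in norm, uniformly in $s$.
\end{thm}

\subsection{Lindblad evolutions in trace norm}

Now let $\M$ be the algebra of bounded operators on a separable Hilbert space $\Hs$, so that $\B$ is the self-adjoint part of $\J_1(\Hs)$. Every Lindbladian
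\[
\Li\rho=-\im[H,\rho]+\sum_\alpha\bigl(\Gamma_\alpha\rho\Gamma_\alpha^*-\tfrac12\{\Gamma_\alpha^*\Gamma_\alpha,\rho\}\bigr)
\]
with $H$ and $\sum\Gamma_\alpha^*\Gamma_\alpha$ bounded is a Markov generator. So is the generator of any strongly continuous, trace preserving quantum dynamical semigroup. We denote by $d_H$ the Hausdorff distance associated with the trace norm.

\begin{thm}[Lindbladians]\label{lind}
Let $\Li(s)$ be Markov generators satisfying Hypothesis~\ref{h2}. Let $\St(s)$, $(0\le s\le1)$ be non-empty closed sets of states such that $\St(s)$ is, for a.e.\ $s$, the set of stationary states of $\Li(s)$. Suppose that for some $0\le m\in L^1(0,1)$
\begin{equation}\label{haus}
d_H(\St(s),\St(s'))\le\int_{s'}^sm,\qquad(s'\le s).
\end{equation}
\begin{enumerate}
\item Every $\rho_0\in\St(0)$ is the initial value of exactly one absolutely continuous curve $\rho(s)=T(s,0)\rho_0\in\St(s)$ which satisfies, for a.e.\ $s$, $\|y+\dot\rho(s)\|_1\ge\|y\|_1$ for all $y\in\lsp\St(s)$.
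\item $T(s,0)$ is an isometry of $\St(0)$ onto $\St(s)$. It extends to a linear isometry of their spans and depends only on the family $\St(\cdot)$.
\item Solutions of $\varepsilon\dot\rho_\varepsilon=\Li(s)\rho_\varepsilon$ with $\rho_\varepsilon(0)=\rho_0\in\St(0)$ satisfy
\[
\sup_{0\le s\le1}\|\rho_\varepsilon(s)-T(s,0)\rho_0\|_1\to0,\qquad(\varepsilon\to0).
\]
\end{enumerate}
\end{thm}

\begin{rem}\rm
For a dephasing Lindbladian the stationary states are the mixtures of states supported in the eigenspaces $\ran P_j(s)$ of the Hamiltonian (\cite{AFGG}, Prop.~17). Moving each eigenspace by the unitaries generated by $[\dot P_j,P_j]$ gives (\ref{haus}) with $m=2\sup_j\|\dot P_j\|$. Thus the situation of \cite{AFGG}, Subsec.~3.6, where the $P_j$ are $C^1$ uniformly in $j$, is covered.
\end{rem}

\begin{exa}\rm
Consider a trap which captures particles from a band. On $\Hs_0$ take any bounded Lindbladian with a unique stationary state $\rho_0$, and extend its $H$ and $\Gamma_\alpha$ by zero to $\Hs=\Hs_0\oplus\ell^2(\mathbb Z)$. Add the lattice Laplacian $\Delta$ to $H$, and add a jump operator $|\psi\rangle\langle\delta_0|$ with a unit vector $\psi\in\Hs_0$. In a stationary state the capture rate $\langle\delta_0,\rho\delta_0\rangle$ vanishes. The lattice block of $\rho$ then commutes with $\Delta$, and is zero because $\Delta$ has no eigenvalues. So $\rho_0$ remains the only stationary state. Odd wave functions on the lattice are never captured, whence (\ref{compl}) fails. Theorem~\ref{lind} nevertheless applies when the model is driven by conjugation with any $C^1$-family of unitaries on $\Hs$.
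\end{exa}

\subsection{Non-stationary initial states}

In the presence of a gap, the slow part of every solution is parallel transported (\cite{AFGG}, Thm.~9). Without a gap this survives exactly for those initial states $\sigma$ which lie in $\E(\Li(0))$, that is, whose averages $A_\gamma\sigma$ converge in trace norm. Let $G$ be the set of those $s$ for which $\St(s)$ is the set of all stationary states, and let $\bar P(s)$ be as in Lemma~\ref{Pbar}.

\begin{thm}[Decoupling]\label{dec}
In the setting of Theorem~\ref{lind}, assume that $0\in G$ and that the condition in Hypothesis~\ref{h2} holds at $s=0$. Assume also that solutions $U_\varepsilon(s,s')x$ exist for all initial times $s'$ and data $x$.
\begin{enumerate}
\item For every state $\sigma\in\E(\Li(0))$ and every $\delta>0$,
\begin{equation}\label{eq:dec}
\sup_{s\in G,\ s\ge\delta}\|\bar P(s)U_\varepsilon(s,0)\sigma-T(s,0)\bar P(0)\sigma\|_1\to0,\qquad(\varepsilon\to0).
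\end{equation}
If $\e^{t\Li(0)}\sigma$ converges as $t\to\infty$, the factor $\bar P(s)$ may be omitted.
\item Let $\Li_0$ be any Markov generator having a stationary state. There is an affine family with $\Li(0)=\Li_0$ and constant $\St(s)$, satisfying all the above assumptions, for which (\ref{eq:dec}) fails for every state $\sigma\notin\E(\Li_0)$.
\end{enumerate}
\end{thm}

\subsection{Markov processes on infinite state spaces}

For commutative $\M$, Theorem~\ref{states} gives the following.

\begin{cor}
Let $L(s)$ be Markov generators on $L^1$ of a $\sigma$-finite measure space, satisfying Hypothesis~\ref{h2}. Let $\pi(s)$ be a $W^{1,1}$ curve of probability densities such that $\pi(s)$ is, for a.e.\ $s$, the only stationary one. Then solutions starting at $\pi(0)$ converge to $\pi(s)$ in total variation, uniformly in $s$.
\end{cor}

Neither irreducibility nor recurrence is required, and the support of $\pi(s)$ may move. On a countable state space it is enough that $\pi$ be absolutely continuous. On the line this is not enough, by Example~\ref{exLip}.

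\section{Proofs and supplementary results}\label{sec:proofs}

We start with an elementary fact, used for similar purposes in \cite{Ka}. If $z$ is a $W^{1,1}$ curve, then $\|z(\cdot)\|$ is absolutely continuous. At a.e.\ $s$ both $z$ and $\|z\|$ are differentiable, and there
\begin{equation}\label{normder}
\|z(s)+t\dot z(s)\|=\|z(s+t)\|+o(t)=\|z(s)\|+t\,\frac{d}{ds}\|z(s)\|+o(t),\qquad(t\to0).
\end{equation}
In particular $\dot z(s)$ is a smooth direction at $z(s)$.

\begin{pf}{Proof of Lemma~\ref{comp}}
Let $u$ be a test curve and $f=\dot u-\varepsilon^{-1}Lu$. Since the $A_\gamma$ are contractions, we have for a.e.\ $s$ and all $h>0$
\[
\|u-h\dot u\|\ge\|(1-h\varepsilon^{-1}L)u\|-h\|f\|\ge\|u\|-h\|f\| .
\]
By (\ref{normder}), $\frac{d}{ds}\|u\|\le\|f\|$. Integrate this for $u=z_n-z$, where the $z_n$ approximate $x_\varepsilon$ as in the definition of a solution, and let $n\to\infty$. For the last statement take $z=0$ and note that solutions form a linear space.
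\end{pf}

The next two lemmas take the place of regularity assumptions on $L$ and $P$. We abbreviate $L^1([0,1];\B)$ by $L^1(\B)$.

\begin{lem}\label{vitali}
Let $v\in L^1(\B)$ and $\eta>0$. Suppose that for a.e.\ $s$ we are given $h_s>0$ and an integrable $f_s:[s,s+h_s]\to\B$ with
\[
\limsup_{h\downarrow0}\frac1h\int_s^{s+h}\|f_s(r)-v(s)\|\,dr<\eta .
\]
Then there are finitely many disjoint intervals $I_j\subset[0,1]$, with left endpoints $s_j$ among these $s$ and $|I_j|\le h_{s_j}$, such that $\|v-\sum_j1_{I_j}f_{s_j}\|_{L^1}<2\eta$.
\end{lem}

\begin{pf}{Proof}
If such an $s<1$ is also a Lebesgue point of $v$, then $\int_s^{s+h}\|f_s-v\|<\eta h$ for all small $h$. These intervals $[s,s+h]$ form a Vitali cover of a set of full measure. By Vitali's theorem, finitely many disjoint ones leave uncovered a set on which the integral of $\|v\|$ is less than $\eta$.
\end{pf}

\begin{lem}\label{approx}
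Assume Hypothesis~\ref{h2} and let $v\in L^1(\B)$.
\begin{enumerate}
\item If $\gamma\ge0$ and $v(s)\in\overline{\ran(L(s)-\gamma)}$ a.e., then there are test curves $w_n$ on $[0,1]$ with $(L-\gamma)w_n\to v$ in $L^1(\B)$.
\item If $v(s)\in\E(L(s))$ a.e., then $Pv:s\mapsto P(s)v(s)$ belongs to $L^1(\B)$.
\end{enumerate}
\end{lem}

\begin{pf}{Proof}
1. Let $\eta>0$. For a.e.\ $s$ choose $y\in D_s$ with $\|(L(s)-\gamma)y-v(s)\|<\eta$, and let $z_s$ be the test curve provided by Hypothesis~\ref{h2}. Apply Lemma~\ref{vitali} to $f_s=(L-\gamma)z_s$. Take smooth functions $0\le\varphi_j\le1$ supported in the interior of $I_j$. Then $w=\sum\varphi_jz_{s_j}$ is a test curve and $(L-\gamma)w=\sum\varphi_jf_{s_j}$. By dominated convergence the $\varphi_j$ can be chosen so that $\|v-(L-\gamma)w\|_{L^1}<3\eta$.

2. For $\gamma>0$ the range condition in part 1 is void, and
\[
\|w_n(s)-(L(s)-\gamma)^{-1}v(s)\|\le\gamma^{-1}\|(L(s)-\gamma)w_n(s)-v(s)\|
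\]
tends to zero a.e.\ along a subsequence. Hence $A_\gamma(s)v(s)$ is strongly measurable. So is its a.e.\ limit $Pv$ along $\gamma=1/k$. Finally $\|P(s)v(s)\|\le\|v(s)\|$.
\end{pf}

\begin{pf}{Proof of Proposition~\ref{par}}
For a.e.\ $s$ and all real $t$ we have $\|x+t\dot x\|\ge\|P(x+t\dot x)\|=\|x\|$. By (\ref{normder}) the norm is constant. Uniqueness follows because differences of parallel curves are parallel.

Given $\eta>0$, Lemma~\ref{approx} provides a test curve $w$ with $\|\dot x-Lw\|_{L^1}<\eta$. The test curve $z=x+\varepsilon w$ satisfies $\dot z-\varepsilon^{-1}Lz=\dot x-Lw+\varepsilon\dot w$. Thus (\ref{eq:comp}) gives
\[
\sup_s\|x_\varepsilon(s)-x(s)\|\le\eta+\varepsilon\bigl(2\sup_s\|w(s)\|+\|\dot w\|_{L^1}\bigr).
\]
Let $\varepsilon\to0$ and then $\eta\to0$.
\end{pf}

We turn to L-embedded spaces. Their geometry enters through two observations.

\begin{lem}\label{bidual}
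Let $\B$ be L-embedded and $w\in\B^{**}$.
\begin{enumerate}
\item If $v$ is a smooth direction at $x$ and $\|x+tw\|\le\|x+tv\|$ for all real $t$, then $w\in\B$.
\item If $L$ generates a contraction semigroup and $A_1^{**}w=w$, then $\Pi w\in\ker L$.
\end{enumerate}
\end{lem}

\begin{pf}{Proof}
Write $y=\Pi w$ and $w'=w-y$.

1. By (\ref{Lemb}), $\|x\pm tw\|=\|x\pm ty\|+t\|w'\|$ for $t>0$. Since $\|x+ty\|+\|x-ty\|\ge2\|x\|$,
\[
2\|x\|+2t\|w'\|\le\|x+tw\|+\|x-tw\|\le\|x+tv\|+\|x-tv\|=2\|x\|+o(t).
\]
Hence $w'=0$.

2. We have $A_1^{**}w'=w'+(y-A_1y)$. By (\ref{Lemb}) and contractivity, $\|w'\|+\|y-A_1y\|\le\|w'\|$. So $A_1y=y$, which means $Ly=0$.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{auto}}
1. Let $v$ be a smooth direction at $x\in\ker L$, and let $w=\lim_{\mathcal U}A_\gamma v\in\B^{**}$. Since $x+tA_\gamma v=A_\gamma(x+tv)$ and the norm is weak-$*$ lower semicontinuous, $\|x+tw\|\le\|x+tv\|$. By Lemma~\ref{bidual}, $w\in\B$, so the limit is a weak limit in $\B$.

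The rest is the usual mean ergodic argument. We have $LA_\gamma v=\gamma(A_\gamma v-v)\to0$ and the graph of $L$ is weakly closed, so $w\in\ker L$. Moreover $v-A_\gamma v\in\ran L$ and $\overline{\ran L}$ is weakly closed, so $v-w\in\overline{\ran L}$.

2. Combine part 1 with (\ref{normder}).
\end{pf}

\begin{pf}{Proof of Lemma~\ref{Pbar}}
The map $\bar P$ is a linear contraction and agrees with $P$ on $\E(L)$. Since $(A_1-1)A_\gamma v=\gamma A_1(A_\gamma v-v)\to0$, its range lies in $\ker L$ by part 2 of Lemma~\ref{bidual}.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{main}}
By Proposition~\ref{par} it suffices to construct a parallel curve starting at $x_0$. For every stationary curve $u$ we have $\dot u(s)\in\E(L(s))$ a.e., either by Theorem~\ref{auto} or by (\ref{compl}). By Lemma~\ref{approx}, $P\dot u\in L^1(\B)$. The curve is parallel iff $P\dot u=0$. We remove this defect by successive approximation. Equip $L^1(\B)$ with the equivalent norm
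\[
\|g\|_*=\int_0^1\e^{-4\mu(s)}\|g(s)\|\,ds,\qquad\mu(s)=\int_0^sm .
\]

\emph{Claim.} If $g\in L^1(\B)$ and $g(s)\in\ker L(s)$ a.e., then there is a stationary curve $u$ with $u(0)=0$ and $\|\dot u-g\|_*\le\frac12\|g\|_*$.

We may assume $g\ne0$. Let $\eta>0$. Consider those $s$ for which $g(s)\in\ker L(s)$ and Hypothesis~\ref{h3} applies, and use Lemma~\ref{vitali} with $f_s\equiv g(s)$ and with $h_s$ so small that $\int_s^{s+h_s}m\le\eta$. We obtain a step function $\tilde g=\sum1_{I_j}y_j$ with $y_j=g(s_j)$ and $\|g-\tilde g\|_*<2\eta$. Let $z_j$ be the continuation of $y_j$ to $[s_j,1]$ given by Hypothesis~\ref{h3}, and set
\[
u(s)=\sum_j\theta_j(s)z_j(s),\qquad\theta_j(s)=|I_j\cap[0,s]| ,
\]
the $j$-th term being zero for $s\le s_j$. This is a stationary curve with $u(0)=0$, and
\[
\dot u-\tilde g=\sum_j1_{I_j}(z_j-y_j)+\sum_j\theta_j\dot z_j .
\]
On $I_j$ we have $\|z_j-y_j\|\le\eta\|y_j\|$. Also $\sum_j\theta_j(s)\|y_j\|=\int_0^s\|\tilde g\|$. Therefore
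\[
\|\dot u(s)-\tilde g(s)\|\le\eta\|\tilde g(s)\|+m(s)\int_0^s\|\tilde g(r)\|\,dr .
\]
Since $\int_r^1m\,\e^{-4\mu}\le\frac14\e^{-4\mu(r)}$, Fubini's theorem yields
\[
\|\dot u-g\|_*\le2\eta+(\eta+\tfrac14)(\|g\|_*+2\eta).
\]
For small $\eta$ this proves the claim.

Now let $x^{(0)}$ be any stationary curve starting at $x_0$. Given $x^{(n)}$, apply the claim to $g_n=P\dot x^{(n)}$ to obtain $u_n$, and put $x^{(n+1)}=x^{(n)}-u_n$. Then $g_{n+1}=P(g_n-\dot u_n)$, whence
\[
\|g_{n+1}\|_*\le\tfrac12\|g_n\|_*,\qquad\|\dot u_n\|_*\le\tfrac32\|g_n\|_* .
\]
Thus $x^{(n)}$ converges in $W^{1,1}$ to a curve $x$ with $x(0)=x_0$. It is stationary because the kernels are closed. It is parallel because $\|P\dot x\|_*\le\|g_n\|_*+\|\dot x-\dot x^{(n)}\|_*\to0$.
\end{pf}

\begin{rem}\label{reverse}\rm
The construction of the parallel curve uses Hypothesis~\ref{h2} only through part 2 of Lemma~\ref{approx}. That statement is unaffected if we pass to a subinterval or reverse the direction of time.
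\end{rem}

Next we produce stationary curves from metric information.

\begin{lem}\label{select}
Let $\B$ be L-embedded with the Radon--Nikodym property. Let $C(s)\subset\B$ be non-empty sets with $C(s)\subset\ker L(s)$ for a.e.\ $s$. Suppose that $\dist(y,C(s))\le\int_{s'}^sm$ for all $s'\le s$ and $y\in C(s')$, where $0\le m\in L^1(0,1)$. Then every $y\in C(s_0)$ is the initial value of a stationary curve $z$ on $[s_0,1]$ with $\|\dot z\|\le m$ a.e.
\end{lem}

\begin{pf}{Proof}
For a finite set $F=\{s_0<s_1<\dots<s_n\}$ put $z_F(s_0)=y$, and choose successively $z_F(s_i)\in C(s_i)$ with
\[
\|z_F(s_i)-z_F(s_{i-1})\|\le\int_{s_{i-1}}^{s_i}m+|F|^{-2}.
\]
Direct the sets $F$ by inclusion and fix an ultrafilter containing all tails. For each $s$ let $w(s)\in\B^{**}$ be the weak-$*$ limit of $z_F(s)$, and let $z(s)=\Pi w(s)$. Then $z(s_0)=y$ and $\|z(s)-z(s')\|\le\int_{s'}^sm$. Hence $z$ is $W^{1,1}$ and $\|\dot z\|\le m$ a.e. If $C(s)\subset\ker L(s)$, then $A_1(s)^{**}w(s)=w(s)$, and $z(s)\in\ker L(s)$ by Lemma~\ref{bidual}.
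\end{pf}

\begin{pf}{Proof of Proposition~\ref{suff}}
In case 1 take $z(r)=R(r)y$. In case 2 the unit balls $C(s)$ of $K(s)$ satisfy the assumptions of Lemma~\ref{select} with $m=2m_0$. Indeed, if $\|y\|\le1$ and $k\in K(s)$, then $k/\max(1,\|k\|)$ is within $2\|k-y\|$ of $y$.
\end{pf}

We come to the results of Sect.~\ref{sec:appl}. For a hermitian normal functional $x$ let $p_\pm$ be the supports of $x_\pm$, and set $q_x=\id-p_+-p_-$. The second part of the next lemma substitutes for the uniqueness of contractive projections in smooth spaces, cf.\ \cite{Br}.

\begin{lem}\label{unique}
\begin{enumerate}
\item $v$ is a smooth direction at $x$ iff $v$ vanishes on $q_x\M q_x$.
\item Let $\Li$ be a Markov generator, $K=\ker\Li$, and let $v$ be a smooth direction at a state $\rho\in K$. Then $k=Pv$ is the only element of $K$ such that
\begin{equation}\label{coapp}
\|y+k\|\le\|y+v\|,\qquad(y\in K).
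\end{equation}
\end{enumerate}
\end{lem}

\begin{pf}{Proof}
1. The one-sided derivatives of $\|x+tv\|$ at $t=0$ are the maximum and the minimum of $v(a)$ over the subdifferential
\[
J(x)=\{a=a^*\in\M\mid\|a\|\le1,\ x(a)=\|x\|\}.
\]
For a self-adjoint contraction $a$, the condition $x(a)=\|x\|$ reads $x_+(\id-a)=x_-(\id+a)=0$, that is, $ap_\pm=\pm p_\pm$. So $J(x)$ consists of the elements $p_+-p_-+b$ with $b$ a self-adjoint contraction in $q_x\M q_x$. The claim follows.

2. By Theorem~\ref{auto}, $Pv$ is defined. It satisfies (\ref{coapp}) because $P$ is a contraction. Let $k_1,k_2\in K$ both satisfy (\ref{coapp}), and set $d=k_1-k_2$. The convex function $\delta\mapsto\|d+\delta\rho\|$ is differentiable outside a countable set. Take a point $\delta>0$ of differentiability, so that $\rho$ is a smooth direction at $y=d+\delta\rho$. By part 1, $\rho(q_y)=0$, which means $q_y\le q_\rho$. By part 1 again, $v$ is a smooth direction at $y$.

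Let $a\in J(y)$. By (\ref{coapp}) and homogeneity,
\[
\|y\|+t\,k_i(a)\le\|y+tk_i\|\le\|y+tv\|,\qquad(t\in\mathbb R,\ i=1,2).
\]
Hence both numbers $k_i(a)$ equal the derivative of the right-hand side at $t=0$, and $d(a)=0$. It follows that $\|y\|=y(a)=\delta\rho(a)\le\delta$, and so $\|d\|\le2\delta$. Let $\delta\to0$.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{states}}
By (\ref{normder}), Lemma~\ref{unique} applies to $v=\dot\rho(s)$ for a.e.\ $s$. Condition (\ref{orth}) says that $k=0$ satisfies (\ref{coapp}), and is therefore equivalent to $P(s)\dot\rho(s)=0$. If the stationary state is unique, then $y=c\rho(s)$ and $\|y+\dot\rho(s)\|\ge|(y+\dot\rho(s))(\id)|=|c|=\|y\|$. The last statement is Proposition~\ref{par}.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{lind}}
Apply Lemma~\ref{select} with $C(s)=\St(s)$. It shows that every $\rho_0\in\St(0)$ is admissible. It also gives Hypothesis~\ref{h3}, since for $s\in G$ every $y\in\ker\Li(s)$ can be written as $c_+\rho_+-c_-\rho_-$ with $\rho_\pm\in\St(s)$, $c_\pm\ge0$ and $c_++c_-=\|y\|_1$. So Theorem~\ref{main} provides linear isometries $T(s,0)$ on $\lsp\St(0)$ for which part 3 holds.

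The parallel curve $\rho(s)=T(s,0)\rho_0$ has norm $1$. It has trace $1$, because the trace vanishes on $\overline{\ran\Li(s)}$. Hence it consists of states, and $\rho(s)\in\St(s)$ a.e. This extends to all $s$ by (\ref{haus}), since $\St(s)$ is closed. Part 1 now follows from Theorem~\ref{states} and the uniqueness of parallel curves. It shows that $T$ depends only on $\St(\cdot)$.

It remains to prove surjectivity. Condition (\ref{haus}) is symmetric in time. By Remark~\ref{reverse} we can therefore run the same construction backwards from any $\rho_1\in\St(s)$. We obtain a parallel curve on $[0,s]$ which joins a point of $\St(0)$ to $\rho_1$.
\end{pf}

For the last theorem we need to describe the initial layer.

\begin{lem}\label{layer}
Under the assumptions of Theorem~\ref{dec}, $U_\varepsilon(\varepsilon t,0)\to\e^{t\Li(0)}$ strongly as $\varepsilon\to0$, for every $t\ge0$.
\end{lem}

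\begin{pf}{Proof}
By density it suffices to consider $x\in D(\Li(0)^2)$. The orbit $\xi(\tau)=\e^{\tau\Li(0)}x$ is then $C^1$ in the graph norm. Let $\eta>0$. Interpolating linearly and moving the nodes into the core $D_0$, we find a finite sum $\zeta(\tau)=\sum f_j(\tau)y_j$, with $f_j$ piecewise linear and $y_j\in D_0$, such that
\[
\sup_{[0,t]}\|\zeta-\xi\|<\eta,\qquad\int_0^t\|\zeta'-\Li(0)\zeta\|\,d\tau<\eta .
\]
Let $z_j$ be the test curve of Hypothesis~\ref{h2} starting at $y_j$. For small $\varepsilon$ set $z(s)=\sum f_j(s/\varepsilon)z_j(s)$ on $[0,\varepsilon t]$. Then $\int_0^{\varepsilon t}\|\dot z-\varepsilon^{-1}\Li z\|$ is at most
\[
\int_0^t\Bigl\|\sum_j\bigl(f_j'(\tau)z_j(\varepsilon\tau)-f_j(\tau)(\Li z_j)(\varepsilon\tau)\bigr)\Bigr\|\,d\tau
+\sum_j\|f_j\|_\infty\int_0^{\varepsilon t}\|\dot z_j\|\le\eta+o(1).
\]
By (\ref{eq:comp}), $\limsup_{\varepsilon\to0}\|U_\varepsilon(\varepsilon t,0)x-\xi(t)\|\le3\eta$.
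\end{pf}

\begin{pf}{Proof of Theorem~\ref{dec}}
1. By Lemma~\ref{comp} the $U_\varepsilon(s,s')$ are linear contractions with the propagator property. Let $K=\ker\Li(0)$, $\rho=P(0)\sigma$, $q=q_\rho$ and $\sigma_t=\e^{t\Li(0)}\sigma$. Note that $\rho$ is a state. Take any sequences $\varepsilon_n\to0$ and $s_n\in G\cap[\delta,1]$. By Theorem~\ref{lind}, $T_n=T(s_n,0)$ is a linear isometry of $K$ onto $\ker\Li(s_n)$. We must show that
\[
k_n:=T_n^{-1}\bar P(s_n)U_{\varepsilon_n}(s_n,0)\sigma\to\rho .
\]

Let $\eta>0$. The averages $A_\gamma\sigma$ of the $\sigma_t$ converge to $\rho$, so there is $t$ with $\tr(q\sigma_t)<\eta$. By Lemma~\ref{unique}, $v=\sigma_t-q\sigma_tq$ is a smooth direction at $\rho$. It satisfies $\|v-\sigma_t\|_1<\eta$, and hence $\|P(0)v-\rho\|_1<\eta$. For large $n$ consider the contractions
\[
V_n=T_n^{-1}\bar P(s_n)U_{\varepsilon_n}(s_n,\varepsilon_nt):\B\to K .
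\]
By Lemma~\ref{layer} and Theorem~\ref{lind} we have, for $y\in K$,
\[
\|V_ny-y\|_1\le\|y-U_{\varepsilon_n}(\varepsilon_nt,0)y\|_1+\|U_{\varepsilon_n}(s_n,0)y-T_ny\|_1\to0 .
\]
So every weak-$*$ cluster point $w\in\B^{**}$ of $V_nv$ satisfies $\|y+w\|\le\|y+v\|$ for all $y\in K$. Taking for $y$ the multiples of $\rho$, Lemma~\ref{bidual} gives $w\in\B$. Then $w\in K$, since $K$ is weakly closed, and $w=P(0)v$ by Lemma~\ref{unique}. Thus $V_nv\to P(0)v$ weakly. By Lemma~\ref{layer}, $\limsup\|k_n-V_nv\|_1\le\eta$. As $\eta$ is arbitrary, $k_n\to\rho$ weakly.

We upgrade this to norm convergence. Since $\|k_n\|_1\le1$ and $\tr k_n\to1$, the negative parts of $k_n$ tend to zero in norm. So the positive parts $\kappa_n$ converge weakly to $\rho$. For any finite rank projection $p$ we have $p\kappa_np\to p\rho p$ and, by the Schwarz inequality,
\[
\|\kappa_n-p\kappa_np\|_1\le2\bigl(\tr(\id-p)\kappa_n\bigr)^{1/2}\to2\bigl(\tr(\id-p)\rho\bigr)^{1/2}.
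\]
Letting $p\uparrow\id$ proves (\ref{eq:dec}).

If $\sigma_t$ converges, its limit is $\rho$. By Lemma~\ref{layer}, for every $t$,
\[
\limsup_{\varepsilon\to0}\ \sup_{s\ge\delta}\|U_\varepsilon(s,0)(\sigma-\rho)\|_1\le\|\sigma_t-\rho\|_1 .
\]
Let $t\to\infty$ and apply Theorem~\ref{lind} to $\rho$.

2. Let $\rho$ be a stationary state of $\Li_0$ and $\bar P$ the projection of Lemma~\ref{Pbar}. The latter is positive, because $A_\gamma$ and $\Pi$ are. Hence
\[
\Phi v=\bar Pv+\tr(v-\bar Pv)\,\rho
\]
is a positive, trace preserving projection onto $\ker\Li_0$ which vanishes on $\overline{\ran\Li_0}$. In particular $\Phi\e^{t\Li_0}=\e^{t\Li_0}\Phi=\Phi$. The family $\Li(s)=\Li_0+s(\Phi-1)$ has the semigroups and propagators
\[
\e^{t\Li(s)}=\e^{-st}\e^{t\Li_0}+(1-\e^{-st})\Phi,\qquad
U_\varepsilon(s,s')=\theta\,\e^{(s-s')\Li_0/\varepsilon}+(1-\theta)\Phi,
\]
where $\theta=\exp(-(s^2-s'^2)/2\varepsilon)$. So the $\Li(s)$ are Markov generators with constant kernel, $T(s,0)$ is the identity, and $\bar P(s)=\Phi$ for $s>0$. The norm in (\ref{eq:dec}) equals $\|\Phi\sigma-\bar P\sigma\|_1=1-\|\bar P\sigma\|_1$. If it vanishes, then $\lim_{\mathcal U}A_\gamma\sigma\in\B$ by (\ref{Lemb}). As in the proof of Theorem~\ref{auto}, this implies $\sigma\in\E(\Li_0)$.
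\end{pf}

\end{document}
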